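\documentclass[leqno,12pt]{article}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Positivity of the intersection of currents \\ via local convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider two positive closed currents $T$ and $S$ on a compact K\"ahler manifold, the first one having a continuous super-potential. A theorem of Vu says that their wedge product in the sense of Dinh and Sibony is positive. We give a short proof, by showing directly that in any chart $T\wedge S$ is the limit of the products of $T$ with the usual convolutions of $S$.
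\end{abstract}

\section{Introduction}

Throughout this note, $(X,\omega)$ is a compact K\"ahler manifold of dimension $n$. Positive closed $(1,1)$-currents can be intersected by means of their local potentials, see \cite{BT, Demailly_book}. For higher bidegrees, the problem of defining an intersection was raised by Demailly \cite{Demailly_gaz}. Dinh and Sibony \cite{DS_super} constructed a product $T\wedge S$ for every $T$ with a continuous super-potential and every $S$; the definitions are given in Section \ref{sec2}. Their product is continuous in $S$, hence positive if $S$ is a limit of smooth positive closed forms on $X$. Such forms need not exist, and the general case is the following result of Vu \cite[Th. 1.1]{Vu}.

\begin{theorem}\label{th_main}
Suppose that $T$ is a positive closed $(p,p)$-current on $X$ with a continuous super-potential. Then, for every positive closed $(q,q)$-current $S$ on $X$ with $p+q\le n$, the $(p+q,p+q)$-current $T\wedge S$ is positive and closed.
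\end{theorem}

Vu's proof takes place on the blow-up of $X\times X$ along the diagonal $\Delta$. He identifies the product of the lifts of $T$ and $S$ with the strict transform of $T\otimes S$, shows that it can be intersected with the exceptional divisor, and proves that the result is continuous in $S$. Later, Dinh, Nguyen and Vu \cite{DNV} showed that $T\wedge S$ is equal to the product given by the theory of densities \cite{DS_density}, which is positive by construction. Ahn \cite{Ahn1, Ahn2} developed a local approach to the latter product, based on a chain of integrability conditions for $\log|x-y|$, and related these conditions to continuous super-potentials. All these approaches require a study of $T\otimes S$ near $\Delta$.

Our aim is to prove Theorem \ref{th_main} without such a study. The argument uses no blow-up, no tangent currents and no singular potentials: a current is only ever multiplied by a smooth form. Section \ref{sec2} contains the definitions and Section \ref{sec3} the proof. Here is the idea.

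Positivity is a local property, and on a small ball $B$ the convolutions $S_\epsilon$ of $S$ are smooth, positive and closed. So it suffices to show that
\begin{equation}\label{eq_intro}
T\wedge S=\lim_{\epsilon\to0}T\wedge S_\epsilon \quad\text{on } B.
\end{equation}
If $\Phi$ is a test form supported in $B$, the value of $T\wedge S$ at $\Phi$ is obtained by applying the super-potential of $T$ to $dd^c\Phi\wedge S$. Although $S_\epsilon$ lives only on $B$, the forms $dd^c\Phi\wedge S_\epsilon$ are defined and exact on all of $X$. To use the continuity of the super-potential, we have to write them as differences of positive closed currents on $X$ with bounded masses. For this there is no need to extend $S_\epsilon$ to $X$. It is enough to \emph{dominate} it on $B$ by a positive closed current on $X$ with bounded mass, and this current does not have to be close to $S$. The domination holds because the convolution kernel is bounded by the $n$-th power of a positive closed $(1,1)$-form on $X\times X$ in a fixed cohomology class.

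These $(1,1)$-forms are those of Demailly and P\u{a}un \cite[Lem. 2.1]{DP}, and we include their short construction. Positive closed kernels on $X\times X$ with a cohomological control of the mass are also the basis of the regularization theorem of Dinh and Sibony \cite{DS_reg}. For the density product, a convergence of the type (\ref{eq_intro}) was obtained by Ahn \cite{Ahn1} under his integrability conditions. The contribution of this note is the domination argument, which yields (\ref{eq_intro}) straight from the definition of $T\wedge S$.

\section{Super-potentials and the wedge product}\label{sec2}

We follow the conventions of \cite{DS_super}. In particular, \emph{positive} means strongly positive (for the other conventions, see Remark \ref{rk_conventions}), and $S\le S'$ means that $S'-S$ is positive. Positivity is preserved by weak limits, by products with smooth positive forms, by pull-backs under holomorphic submersions and by push-forwards under proper holomorphic maps. If $\beta,\beta'$ are $(1,1)$-forms with $0\le\beta\le\beta'$, then $\beta^n\le(\beta')^n$. If $\Theta$ is a real smooth $(m,m)$-form on $X$, then $\Theta+C\omega^m\ge0$ for every large enough constant $C$. For these elementary facts, see \cite[Chap. III, \S1]{Demailly_book}.

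The mass of a positive closed $(p,p)$-current $R$ on $X$ is $\|R\|=\langle R,\omega^{n-p}\rangle$. It depends only on the cohomology class of $R$. Write $\mathcal{D}_p$ for the space of differences of two such currents, and $\mathcal{D}_p^0$ for the subspace of its exact elements. For $R\in\mathcal{D}_p$, set
$$\|R\|_*=\inf\big\{\|R^+\|+\|R^-\| :\ R=R^+-R^-,\ R^\pm \text{ positive and closed on } X\big\}.$$
A sequence in $\mathcal{D}_p$ converges in the \emph{$*$-topology} if it converges weakly and is bounded for $\|\cdot\|_*$.

Theorem \ref{th_main} is trivial for $p=0$, since $T$ is then a constant. So we assume that $p\ge1$. Fix real smooth closed $(p,p)$-forms $\alpha_1,\dots,\alpha_h$ whose classes are a basis of $H^{p,p}(X,\R)$. For $T\in\mathcal{D}_p$, let $\alpha_T$ be the linear combination of the $\alpha_j$ which is cohomologous to $T$. By the $dd^c$-lemma and Poincar\'e duality, each smooth $R\in\mathcal{D}^0_{n-p+1}$ is equal to $dd^cU_R$ for some real smooth $(n-p,n-p)$-form $U_R$ with $\langle\alpha_j,U_R\rangle=0$ for all $j$.

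\begin{definition}[{\cite[Def. 3.2.2]{DS_super}}]
The super-potential of $T\in\mathcal{D}_p$ is the function $\mathcal{U}_T(R)=\langle T,U_R\rangle$ of the smooth form $R\in\mathcal{D}^0_{n-p+1}$. It is called continuous if it has an extension to $\mathcal{D}^0_{n-p+1}$, still written $\mathcal{U}_T$, which is continuous in the $*$-topology.
\end{definition}

The number $\mathcal{U}_T(R)$ is independent of the choice of $U_R$, and the extension is unique and linear because smooth forms are dense \cite[Lem. 3.2.1, Th. 2.4.4]{DS_super}. When $\mathcal{U}_T$ is continuous and $S\in\mathcal{D}_q$ with $p+q\le n$, the current $T\wedge S$ is defined by
\begin{equation}\label{eq_def}
\langle T\wedge S,\Phi\rangle=\mathcal{U}_T(dd^c\Phi\wedge S)+\langle\alpha_T,\Phi\wedge S\rangle,
\end{equation}
where $\Phi$ runs over the real smooth forms of bidegree $(n-p-q,n-p-q)$.

The action of $T$ itself is given by a formula of the same shape: for every real smooth $(n-p,n-p)$-form $\Psi$ on $X$,
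\begin{equation}\label{eq_smooth}
\langle T,\Psi\rangle=\mathcal{U}_T(dd^c\Psi)+\langle\alpha_T,\Psi\rangle.
\end{equation}
Indeed, Poincar\'e duality gives a real smooth closed $(n-p,n-p)$-form $\gamma$ such that $\langle\alpha_j,\Psi-\gamma\rangle=0$ for all $j$. Then $\mathcal{U}_T(dd^c\Psi)=\langle T,\Psi-\gamma\rangle$, while $\langle T,\gamma\rangle=\langle\alpha_T,\gamma\rangle=\langle\alpha_T,\Psi\rangle$.

\section{Local formula for the intersection of currents}\label{sec3}

Fix a chart $W$ of $X$, identified with an open subset of $\C^n$, and open sets $B\Subset W'\Subset W$. Denote by $(x,y)$ the points of $X\times X$ and by $\pi_1,\pi_2$ the projections to the two factors. Put $\widetilde\omega=\pi_1^*\omega+\pi_2^*\omega$. The first lemma is the construction of \cite[Lem. 2.1]{DP}, applied to $\Delta$ with a covering adapted to $W'$.

\begin{lemma}\label{le_forms}
There are smooth positive closed $(1,1)$-forms $\Omega_\epsilon$, $\epsilon>0$, on $X\times X$, all in the same cohomology class, such that
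$$\Omega_\epsilon\ge dd^c\log\big(\epsilon^2+|x-y|^2\big)\quad\text{on } W'\times W'.$$
\end{lemma}

\begin{proof}
Cover $X$ by charts $z_j:W_j\to\C^n$, $1\le j\le N$, where the first one is the given chart $W$ and the others do not meet $W'$. On $V_j=W_j\times W_j$, put $f_j(x,y)=z_j(x)-z_j(y)$. On the complement $V_0$ of $\Delta\cup(\overline{W'}\times\overline{W'})$, put $f_0=1$. The open sets $V_0,\dots,V_N$ cover $X\times X$. Choose smooth real functions $\theta_j$ with compact support in $V_j$ such that $\sum\theta_j^2=1$, and define
$$\rho=\sum_{j=0}^N\theta_j^2|f_j|^2,\qquad \Omega_\epsilon=A\widetilde\omega+dd^c\log(\epsilon^2+\rho).$$
Only $V_1$ meets $W'\times W'$, so $\rho=|x-y|^2$ there. It remains to find a constant $A>0$ such that $\Omega_\epsilon\ge0$ for all $\epsilon$.

On the compact set $\supp\theta_j$, the function $|f_j|$ is comparable to $\dist(x,y)$. Hence $\rho$ is comparable to $\dist(x,y)^2$ on $X\times X$, and $|f_j|^2\le c_1\rho$ on $\supp\theta_j$ for some constant $c_1$. On $\{\theta_j\ne0\}\setminus\Delta$, put $u_j=\log(\theta_j^2|f_j|^2)$. As $\log|f_j|^2$ is plurisubharmonic, we have on this set
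$$\theta_j^2\,dd^cu_j\ge\theta_j^2\,dd^c\log\theta_j^2=2\big(\theta_j\,dd^c\theta_j-d\theta_j\wedge d^c\theta_j\big)\ge-c_2\,\widetilde\omega$$
for some constant $c_2>0$.

Take a point outside $\Delta$ and outside the boundaries of the open sets $\{\theta_j\neq0\}$. Near this point, $\rho=\sum e^{u_j}$, the sum being over the indices $j$ for which $\theta_j$ does not vanish at the point. The weights $\lambda_j=e^{u_j}/(\epsilon^2+\rho)$ satisfy $\sum\lambda_j\le1$ and $\lambda_j\le c_1\theta_j^2$, and we have
$$dd^c\log(\epsilon^2+\rho)=\sum\lambda_j\,dd^cu_j+\Big[\sum\lambda_j\,du_j\wedge d^cu_j-\Big(\sum\lambda_j\,du_j\Big)\wedge\Big(\sum\lambda_j\,d^cu_j\Big)\Big].$$
The bracket is positive by the Cauchy--Schwarz inequality, and $\lambda_j\,dd^cu_j\ge-c_1c_2\,\widetilde\omega$. So, with $A=(N+1)c_1c_2$, the smooth form $\Omega_\epsilon$ is positive on a dense set, hence everywhere.
\end{proof}

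Let $S$ be a positive closed $(q,q)$-current on $X$. Fix a smooth probability measure $\mu$ with compact support in the unit ball of $\C^n$, and view it as an $(n,n)$-form. From now on, $\epsilon>0$ is smaller than the Euclidean distance from $B$ to $\C^n\setminus W'$. Writing $\tau_b$ for the translation $x\mapsto x-b$, define
$$S_\epsilon=\int_{\C^n}\tau_{\epsilon a}^*S\ d\mu(a)\quad\text{on } B.$$
This is the usual convolution of the coefficients of $S$. The forms $S_\epsilon$ are smooth, positive and closed, and they converge weakly to $S$ on $B$ as $\epsilon\to0$.

\begin{lemma}\label{le_domination}
There are positive closed $(q,q)$-currents $S'_\epsilon$ on $X$, with mass independent of $\epsilon$, such that $S_\epsilon\le S'_\epsilon$ on $B$.
\end{lemma}

\begin{proof}
Let $K_\epsilon$ be the pull-back of $\mu$ to $B\times W'$ by the map $(x,y)\mapsto a=(x-y)/\epsilon$. It is supported in $\{|x-y|\le\epsilon\}$, so it extends by zero to a smooth form on $B\times X$. We have
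\begin{equation}\label{eq_kernel}
S_\epsilon=(\pi_1)_*\big(K_\epsilon\wedge\pi_2^*S\big)\quad\text{on } B.
\end{equation}
To see this, use the coordinates $(x,a)$, in which $y=x-\epsilon a$. The form $K_\epsilon=\mu(a)$ has maximal degree in $a$, so the terms of $\pi_2^*S$ which contain some $da_k$ or $d\overline a_k$ do not contribute. What remains of $\pi_2^*S$ is $\tau_{\epsilon a}^*S$, and $(\pi_1)_*$ is the integration in $a$.

The Fubini--Study volume form vanishes nowhere on $\C^n$, so there is a constant $c>0$ with $\mu\le c\,\big(dd^c\log(1+|a|^2)\big)^n$. Pulling back this inequality and using Lemma \ref{le_forms}, we get
$$K_\epsilon\le c\,\big(dd^c\log(\epsilon^2+|x-y|^2)\big)^n\le c\,\Omega_\epsilon^n\quad\text{on } B\times W'.$$
As $K_\epsilon$ vanishes elsewhere, $K_\epsilon\le c\,\Omega_\epsilon^n$ on $B\times X$. By (\ref{eq_kernel}), the positive closed current
$$S'_\epsilon=c\,(\pi_1)_*\big(\Omega_\epsilon^n\wedge\pi_2^*S\big)$$
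satisfies $S'_\epsilon\ge S_\epsilon$ on $B$. Its mass is $c\,\langle\pi_2^*S,\Omega_\epsilon^n\wedge\pi_1^*\omega^{n-q}\rangle$. This number is independent of $\epsilon$ because $\pi_2^*S$ is closed and the class of $\Omega_\epsilon$ is fixed.
\end{proof}

\begin{proposition}\label{pro_local}
If $T\in\mathcal{D}_p$ has a continuous super-potential and $p+q\le n$, then the ordinary products $T\wedge S_\epsilon$ converge weakly on $B$, as $\epsilon\to0$, to the current $T\wedge S$ defined by (\ref{eq_def}).
\end{proposition}

\begin{proof}
Let $\Phi$ be a real smooth $(n-p-q,n-p-q)$-form with compact support in $B$. Extended by zero, $\Phi\wedge S_\epsilon$ is a smooth form on $X$ which converges weakly to $\Phi\wedge S$. Hence the smooth exact forms
$$R_\epsilon=dd^c(\Phi\wedge S_\epsilon)=dd^c\Phi\wedge S_\epsilon$$
converge weakly on $X$ to $dd^c\Phi\wedge S$.

We claim that $\|R_\epsilon\|_*$ is bounded. Put $m=n-p-q+1$ and choose $C>0$ such that $dd^c\Phi+C\omega^m\ge0$. The current $P_\epsilon=C\omega^m\wedge S'_\epsilon$ is positive and closed on $X$. So is $R_\epsilon+P_\epsilon$: outside $\supp\Phi$ it is equal to $P_\epsilon$, and on $B$ Lemma \ref{le_domination} gives
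$$R_\epsilon+P_\epsilon=(dd^c\Phi+C\omega^m)\wedge S_\epsilon+C\omega^m\wedge(S'_\epsilon-S_\epsilon)\ge0.$$
Since $R_\epsilon$ is exact, both $P_\epsilon$ and $R_\epsilon+P_\epsilon$ have mass $C\|S'_\epsilon\|$. Therefore $\|R_\epsilon\|_*\le2C\|S'_\epsilon\|$, and this bound is independent of $\epsilon$.

Thus $R_\epsilon\to dd^c\Phi\wedge S$ in the $*$-topology. Formula (\ref{eq_smooth}) with $\Psi=\Phi\wedge S_\epsilon$ reads
$$\langle T\wedge S_\epsilon,\Phi\rangle=\mathcal{U}_T(R_\epsilon)+\langle\alpha_T,\Phi\wedge S_\epsilon\rangle.$$
By the continuity of $\mathcal{U}_T$, its right-hand side tends to that of (\ref{eq_def}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
On $B$, the current $T\wedge S_\epsilon$ is the product of a positive closed current with a smooth positive closed form. So it is positive and closed, and by Proposition \ref{pro_local} the same holds for $T\wedge S$ on $B$. The theorem follows because open sets such as $B$ cover $X$.
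\end{proof}

\begin{remark}\label{rk_conventions}
In the estimates of Lemma \ref{le_domination} and Proposition \ref{pro_local}, positive currents are multiplied only by strongly positive forms. Both proofs are therefore unchanged if positivity of currents is understood everywhere, including in the definitions of $\mathcal{D}_p$ and $\|\cdot\|_*$, in the Hermitian sense or in the weak sense. In the first case, Theorem \ref{th_main} follows as stated. In the second, it follows provided that one of $T$ and $S$ is strongly positive; some such restriction is needed already for smooth forms.
\end{remark}

\end{document}
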